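\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\ur}{\mathrm{ur}}
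\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Level raising mod 2 on modular curves]{Level raising mod 2 on modular curves, and 2-Selmer ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Le Hung and Li: the level of an elliptic curve over $\Q$ can be raised mod 2 at several primes with prescribed signs, and every Selmer rank occurs among the resulting abelian varieties. We count newforms in the Betti cohomology of modular curves, and use neither modularity lifting nor quaternion algebras. The count also shows that the signs are exactly equidistributed.
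\end{abstract}

\maketitle

\section{Introduction}

Fix an elliptic curve $E/\Q$ with conductor $N$, minimal discriminant $\Delta$ and newform $f=\sum a_ne^{2\pi inz}$. Suppose that $E[\ell]$ is absolutely irreducible. Ribet \cite{Ribet1984,Ribet1990} showed that if $q\nmid N\ell$ and $a_q\equiv\pm(q+1)\pmod\ell$, then $f$ is congruent mod $\ell$ to an eigenform that is new at $q$. For odd $\ell$, Diamond and Taylor \cite{DT1,DT2} added several primes to the level at once.

The prime $\ell=2$ was treated by Le Hung and Li \cite{LHL}. If $p$ exactly divides the level of a newform $g$, its $p$-th coefficient is $\pm1$ and is called the \emph{sign} of $g$ at $p$. A congruence mod 2 says nothing about these signs, and Le Hung and Li found that nearly all of them can be chosen freely. We prove their theorem in the following form.

\begin{theorem}\label{thm:level}
Suppose that $E$ satisfies (1)--(3) of Assumption \ref{ass}. Let $Q$ be a product of distinct level raising primes (Definition \ref{def:N}), and let $P$ be a set of primes exactly dividing $NQ$. If $\Delta<0$, suppose that $P$ omits some prime $p_1$ with $\ord_{p_1}(\Delta)$ odd. Then for every $(\varepsilon_p)\in\{\pm1\}^P$ there are a newform $g=\sum b_ne^{2\pi inz}$ of weight 2 on $\Gamma_0(NQ)$ and a prime $\lambda\mid2$ of its Hecke field with
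\[
b_p\equiv a_p\pmod\lambda\quad(p\nmid NQ),\qquad b_p=\varepsilon_p\quad(p\in P).
\]
\end{theorem}

\begin{remark}\label{rem:compare}
Since $-\Delta$ is not a square, a prime $p_1$ always exists when $\Delta<0$, and it divides $N$. So one can prescribe the signs at all $q\mid Q$ and at all but at most one $p\,\|\,N$. This is \cite[Theorem 1.1]{LHL}. No sign is lost if $\Delta>0$ or if one can take $p_1^2\mid N$, which is the refinement \cite[Theorem 2.9]{LHL}. We also allow $Q=1$, and do not need hypothesis (4).

Any odd $p\,\|\,N$ may be chosen as the exception, and so may $2$ if $\ord_2(\Delta)$ is odd. This covers every $p\,\|\,N$ when hypothesis (3) is read as in \cite[Remark 2.4]{LHL}, namely as saying that all component groups of $E$ have odd order. Read literally, (3) also allows $2\mid N$ with $\ord_2(\Delta)$ even. Both theorems of this paper include such curves, but for them the exception cannot in general be placed at $2$: Example \ref{ex:58} is a counterexample.
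\end{remark}

Let $F$ be the Hecke field of such a $g$, and let $A/\Q$ be an abelian variety with an action of $\cO_F$ in the isogeny class attached to $g$. As in \cite{LHL}, $A$ is said to be \emph{obtained from $E$ via level raising}. Its $\lambda$-Selmer group $\Sel_\lambda(A/\Q)$ is a vector space over $k=\cO_F/\lambda$. The second theorem is \cite[Theorem 1.4]{LHL}.

\begin{theorem}\label{thm:selmer}
Suppose that $E$ satisfies Assumption \ref{ass}, and let $n\ge0$. Infinitely many pairwise non-isogenous $A$ obtained from $E$ via level raising have $\dim_k\Sel_\lambda(A/\Q)=n$. In particular, infinitely many of them have $\rank A(\Q)=0$.
\end{theorem}

The proof of Theorem \ref{thm:level} in \cite{LHL} has two cases. The ordinary case uses Galois deformation rings and Allen's 2-adic modularity lifting theorem. The supersingular case uses the Jacquet--Langlands correspondence and a mod 2 Ihara lemma for Shimura curves. Our proof needs none of these, and treats both cases together in two steps.

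\begin{enumerate}
\item For odd $q$, removing two trivial constituents from $\F_2[\PP^1(\F_q)]$ leaves a self-dual module $\sigma_q$. The two constituents account for the two copies of each oldform, so cohomology with coefficients in $\sigma_q$ counts the forms that are new at $q$. Newness is thus recorded in the coefficients, and Ribet's argument for one prime can be repeated on a single modular curve.
\item After an auxiliary prime is added to the level, the relevant Atkin--Lehner involutions have no fixed points. Such an involution has trace zero on the forms congruent to $f$. Hence all patterns of signs occur equally often.
\end{enumerate}

For Theorem \ref{thm:selmer}, the delicate direction is to increase the rank. In \cite{LHL} this is done by computing a quadratic refinement of the Tate pairing. We use only the bilinear pairing: if two suitable primes each fail to increase the rank, reciprocity shows that together they succeed.

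Several of the ideas have earlier sources. Passing between congruent representations of $\GL_2(\F_q)$ is a method of Carayol \cite{Carayol} and Diamond--Taylor \cite{DT2}. The work closest to step (1) is that of Lang, Pollack and Wake \cite{LPW}. For odd $\ell$ and $q\equiv-1\pmod\ell$, they identify the number of $q$-new forms with the multiplicity of the projective cover of the analogue of $\sigma_q$ in a space of modular forms. Free actions of Atkin--Lehner involutions are used on the quaternionic side in \cite[\S5]{LHL}, and by Martin \cite{Martin2}, who relates them to equidistribution of signs. Our auxiliary primes are a variant of those in \cite[\S3]{LHL}. The use of two primes is the doubling method of Khare, Larsen and Ramakrishna \cite{KLR}. Sections \ref{sec:local} and \ref{sec:lower} are shortened forms of arguments in \cite[\S\S6--7]{LHL}; see also Gross--Parson \cite{GP} and Mazur--Rubin \cite{MR}.

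Section \ref{sec:def} states the counting theorem behind Theorem \ref{thm:level}, and Section \ref{sec:aux} introduces the auxiliary primes. Steps (1) and (2) occupy Sections \ref{sec:exist} and \ref{sec:signs}. The last three sections prove Theorem \ref{thm:selmer}.

\section{Definitions and examples}\label{sec:def}

Write $V=E[2]$, let $\rhobar\colon G_\Q\to\GL_2(\F_2)\cong S_3$ be the representation on $V$, and let $N_0$ be the odd part of $N$. The hypotheses are those of \cite[Assumption 2.1]{LHL}.

\begin{assumption}\label{ass}\quad
\begin{enumerate}
\item $4\nmid N$.
\item The image of $\rhobar$ is $S_3$, and $\rhobar$ is not induced from $\Q(i)$.
\item The Serre conductor of $\rhobar$ is $N_0$, and $\rhobar$ ramifies at 2 when $N$ is even.
\item When $N$ is odd, $G_{\Q_2}$ acts nontrivially on $V$.
\item $\Delta<0$.
\end{enumerate}
\end{assumption}

We assume (1)--(3) throughout. The quadratic subfield of $\Q(V)$ is $K=\Q(\sqrt\Delta)$, so (2) implies that $-\Delta$ is not a square. For odd $p\,\|\,N$, (3) says that $V$ is ramified at $p$, so $\ord_p(\Delta)$ is odd by the theory of the Tate curve. For $p^2\mid N$, it says that $V$ has no inertia invariants, because $V$ and the 2-adic Tate module have the same Swan conductor at $p$.

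All newforms will be normalized, of weight 2 and trivial character. We write $b_n=b_n(g)$ for the coefficients of $g$. Fix an isomorphism $\mathbb{C}\cong\overline\Q_2$. It selects a prime $\lambda\mid2$ in each Hecke field, and congruences refer to this prime.

\begin{definition}\label{def:N}
A \emph{level raising prime} is a prime $q\nmid2N$ with $a_q$ even. Let $\cN(M)$ be the set of newforms of exact level $M$ with $b_p\equiv a_p$ for almost all $p$, and put $\nu(M)=\#\cN(M)$.
\end{definition}

\begin{lemma}\label{lem:cong}
If $g\in\cN(M)$, then $N_0\mid M$ and $b_p\equiv a_p$ for every prime $p\nmid M$.
\end{lemma}

\begin{proof}
The residual representation of $g$ is $\rhobar\otimes\overline\F_2$, by the Chebotarev and Brauer--Nesbitt theorems. Its Serre conductor divides the level \cite{Carayol}, and traces of Frobenius give the congruence for odd $p$.

Suppose that $M$ is odd. By theorems of Deligne and Fontaine \cite[Theorems 2.5, 2.6]{Edixhoven}, the restriction of $\rhobar\otimes\overline\F_2$ to $G_{\Q_2}$ is irreducible if $b_2\equiv0$, and otherwise has an unramified quotient on which Frobenius acts by $b_2$. If $a_2$ is even, $E$ is supersingular at 2 and this restriction is irreducible, so $b_2\equiv0$. If $a_2$ is odd, $E$ is ordinary or multiplicative at 2 and the restriction is unipotent, so $b_2\equiv1$.
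\end{proof}

\begin{theorem}\label{thm:count}
Let $Q\ge1$ be a product of distinct level raising primes.
\begin{enumerate}
\item The set $\cN(NQ)$ is nonempty.
\item Let $d>1$ be a product of distinct primes exactly dividing $NQ$. If $-d\Delta$ is not a square, then $\sum_{g\in\cN(NQ)}b_d(g)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:level}, given Theorem \ref{thm:count}]
The hypothesis on $P$ ensures that $-d\Delta$ is not a square for any product $d$ of primes in $P$. So the number of $g\in\cN(NQ)$ with the required signs is
\[
\sum_{g\in\cN(NQ)}\ \prod_{p\in P}\frac{1+\varepsilon_pb_p(g)}2=\frac{\nu(NQ)}{2^{\#P}}>0 .
\]
Lemma \ref{lem:cong} gives the congruences.
\end{proof}

The following examples are not used in the proofs.

\begin{example}
The curves $11a1$ and $35a1$ have discriminants $-11^5$ and $-5^37^3$. So the only products of signs that can be biased are $b_{11}$ and $b_5b_7$ respectively. These are the products that are constrained in \cite[Examples 2.14, 2.15]{LHL}.
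\end{example}

\begin{example}\label{ex:58}
The curve $y^2+xy=x^3-x^2-x+1$ has $N=58$ and $\Delta=-2^2\cdot29$. It satisfies Assumption \ref{ass}, since 2 ramifies in $\Q(\sqrt{-29})$, and $7$ is a level raising prime. Theorem \ref{thm:count} (2) applies to all $d\mid406$ except $1$ and $29$. So the number of forms in $\cN(406)$ with given signs $(b_2,b_7,b_{29})$ depends only on $b_{29}$.

By the class number formulas for traces of Atkin--Lehner involutions (see \cite{Martin1}), the sums of $b_d$ over \emph{all} newforms of level 406 are
\[
\begin{array}{c|cccccccc}
d&1&2&7&14&29&58&203&406\\\hline
\sum b_d&13&1&-1&3&5&1&3&7
\end{array}
\]
The number of newforms with signs $(1,1,-1)$ is therefore $(16-16)/8=0$. It follows that $b_{29}=1$ for every $g\in\cN(406)$, even though the sign at 2 was left free.
\end{example}

\section{Auxiliary primes}\label{sec:aux}

Until the end of Section \ref{sec:signs}, fix $Q$ as in Theorem \ref{thm:count}. Put $Q^*=NQ/N_0$, which is $Q$ or $2Q$. Every prime $q\mid Q^*$ satisfies $a_q\equiv q+1\pmod2$. We regard congruence subgroups as subgroups of $\PSL_2(\Z)$, and write $\tau(n)$ for the number of divisors of $n$.

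\begin{definition}
A prime $r\nmid2NQ$ is \emph{auxiliary} for an integer $d\ge1$ if $a_r$ is odd and neither $-1$ nor $-d$ is a square mod $r$.
\end{definition}

\begin{lemma}\label{lem:primes}
If $-d\Delta$ is not a square, there is an auxiliary prime for $d$. For every $n\ge1$ there are infinitely many primes $p\equiv1\pmod n$ with $a_p$ odd.
\end{lemma}

\begin{proof}
Let $J/\Q$ be a finite abelian extension and let $s\in G_K$, so that $\rhobar(s)\in A_3$. The commutator subgroup of $G_\Q$ fixes $J$ and maps onto $A_3$. By Chebotarev, infinitely many primes have a Frobenius that agrees with $s$ on $J$ and has order 3 on $V$, hence odd trace. For the second claim, take $J=\Q(\mu_n)$ and $s=1$. For the first, take $J=\Q(i,\sqrt{-d})$. Neither $i$ nor $\sqrt{-d}$ lies in $K$. Since a group is never the union of two proper subgroups, some $s\in G_K$ moves both.
\end{proof}

\begin{lemma}\label{lem:aux}
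Let $r$ be auxiliary for $d$.
\begin{enumerate}
\item An integer matrix of determinant $1$ or $d$ that is upper triangular mod $r$ does not have order 2 in $\PGL_2(\Q)$.
\item If $M\mid NQr$ and $\cN(M)$ is nonempty, then $M=N_0D$ with $D\mid Q^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A matrix of order 2 in $\PGL_2(\Q)$ has trace zero. If it is triangular mod $r$, minus its determinant is a square mod $r$.

(2) By Lemma \ref{lem:cong}, we need only exclude $r\,\|\,M$. In that case the 2-adic representation of $g\in\cN(M)$ restricts to $G_{\Q_r}$ as an extension of $\chi$ by $\chi(1)$, with $\chi^2=1$. Its reduction is unipotent, which is impossible because $a_r$ is odd.
\end{proof}

Given $r$, let $\TT$ be the polynomial ring $\Z_2[T_p:p\nmid2NQr]$, and let $\fm$ be the maximal ideal generated by $2$ and the $T_p-a_p$. For $\TT$-modules that are finitely generated over $\Z_2$, localization at $\fm$ is exact and picks out a direct summand. Call such a module \emph{Eisenstein} if, for some $n$, the operators $T_p\in\TT$ with $p\equiv1\pmod n$ act by $p+1$. By Lemma \ref{lem:primes}, Eisenstein modules vanish at $\fm$.

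For $D\mid Q^*$, the Eichler--Shimura isomorphism and Lemma \ref{lem:aux} (2) now give
\begin{equation}\label{eq:ES}
H^1(Y_0(N_0rD),\Z_2)_\fm\otimes\overline\Q_2\cong\bigoplus_{D'\mid D}\ \bigoplus_{g\in\cN(N_0D')}S_g^{\oplus2}.
\end{equation}
Here $S_g$ has as a basis the $2\tau(D/D')$ forms $g(tz)$ with $t\mid rD/D'$. The isomorphism respects the Atkin--Lehner involutions and all $T_p$ with $p\nmid N_0rD$.

\section{Simultaneous level raising: existence}\label{sec:exist}

Let $r$ be auxiliary for $d=1$. In this section $M$ and $D$ are positive integers with
\[
N_0r\mid M,\qquad D\mid Q,\qquad MD\mid NQr,
\]
so they are coprime, and $B$ is a finite $\F_2[\PGL_2(\Z/D)]$-module. The operators $T_p$ with $p\nmid MD$ act on $H^i(\Gamma_0(M),B)$ in the usual way \cite[\S1.1]{AS}. Put
\[
H(M,B)=H^1(\Gamma_0(M),B)_\fm,\qquad h(M,B)=\dim_{\F_2}H(M,B).
\]

Suppose that $MD\mid n$ and $p\equiv1\pmod n$. Since $\SL_2(\Z)$ maps onto $\SL_2(\Z/n)$, the $p+1$ cosets $\delta_j\Gamma_0(M)$ defining $T_p$ have representatives $\delta_j\equiv1\pmod n$. For a cocycle $c$ we then have $(T_pc)(\gamma)=\sum_jc(\gamma_j)$, where $\gamma\delta_j=\delta_{j'}\gamma_j$ and so $\gamma_j\equiv\gamma\pmod n$. Hence
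\begin{equation}\label{eq:eis}
T_p=p+1\ \text{ on $H^0(\Gamma_0(M),B)$ and on classes inflated from $\Gamma_0(M)/\Gamma(n)$.}
\end{equation}

\begin{lemma}\label{lem:formal}\quad
\begin{enumerate}
\item The functor $H(M,-)$ is exact, and $H(M,\F_2)=H^1(Y_0(M),\Z_2)_\fm\otimes\F_2$.
\item If $B$ has a perfect invariant pairing, then cup product gives a perfect pairing on $H(M,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:aux} (1), the subgroup $\Gamma_0(M)$ of $\PSL_2(\Z)=\Z/2*\Z/3$ has no element of order 2. It is therefore a free product of copies of $\Z$ and $\Z/3$. This gives the second assertion, and shows that $H^2(\Gamma_0(M),B)=0$. By \eqref{eq:eis}, $H^0$ vanishes at $\fm$, and exactness follows.

(2) The orbifold $Y_0(M)$ has stabilizers of odd order, so Poincar\'e duality gives a perfect pairing on parabolic cohomology. The $T_p$ are self-adjoint, since scalars act trivially on $B$. It remains to recall why the cohomology of the cusps is Eisenstein. By Shapiro's lemma it is $H^1(U,B')$, where $U=\left(\begin{smallmatrix}1&\Z\\0&1\end{smallmatrix}\right)$ and $B'=B\otimes\F_2[\PP^1(\Z/M)]$. Here $T_p$ acts as the sum of the $U$-double cosets of $\diag(p,1)$ and $\diag(1,p)$. For $p\equiv1\pmod{MD}$ these matrices act trivially on $B'$, and the two operators are multiplication by $1$ and by $p$, in some order.
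\end{proof}

Let $q\mid Q$. Give $\F_2[\PP^1(\F_q)]$ the pairing for which the points are orthonormal, and let $e$ be the sum of the points. Then $e$ is isotropic, because $q+1$ is even. Define
\[
\sigma_q=e^\perp/\langle e\rangle,\qquad\sigma_D=\bigotimes_{q\mid D}\sigma_q,\qquad\sigma_1=\F_2 .
\]
These modules have perfect invariant pairings, and $\F_2[\PP^1(\F_q)]$ has a filtration with graded pieces $\F_2,\sigma_q,\F_2$.

\begin{lemma}\label{lem:count}\quad
\begin{enumerate}
\item If $q\mid Q$ and $q\nmid MD$, then $h(M,\sigma_{Dq})=h(Mq,\sigma_D)-2h(M,\sigma_D)$.
\item We have
\[
4\nu(ND)=\begin{cases}h(Nr,\sigma_D)&\text{if $N$ is odd,}\\ h(Nr,\sigma_D)-2h(N_0r,\sigma_D)&\text{if $N$ is even.}\end{cases}
\]
\item For each prime $q\nmid MD$, the operator $T_q-a_q$ is nilpotent on $H(M,\sigma_D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shapiro's lemma, which respects the Hecke operators away from the level \cite[\S1.1]{AS}, gives $H(Mq,\sigma_D)\cong H(M,\sigma_D\otimes\F_2[\PP^1(\F_q)])$. So (1) follows from exactness.

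In the same way, $H(MD,\F_2)$ has a Hecke-stable filtration whose graded pieces are the $H(M,\sigma_{D'})$ with $D'\mid D$, each occurring $\tau(D/D')$ times. By \eqref{eq:ES} and Lemmas \ref{lem:cong} and \ref{lem:formal} (1), $T_q-a_q$ is nilpotent on $H(MD,\F_2)$. This proves (3).

Take $M=N_0r$ and compare the filtration with \eqref{eq:ES}. We find
\[
\sum_{D'\mid D}\tau(D/D')\,h(N_0r,\sigma_{D'})=\sum_{D'\mid D}\tau(D/D')\cdot4\nu(N_0D').
\]
Induction on $D$ gives $h(N_0r,\sigma_D)=4\nu(N_0D)$. If $N$ is even, take also $M=Nr$ and use \eqref{eq:ES} for $2D$. The same induction gives $h(Nr,\sigma_D)=4\nu(ND)+8\nu(N_0D)$. This proves (2).
\end{proof}

The next proposition is Ribet's argument \cite{Ribet1984}, including his proof of Ihara's lemma, carried out with coefficients in $\sigma_D$.

\begin{proposition}\label{prop:ribet}
Let $q\mid Q^*$ be a prime not dividing $MD$. If $h(M,\sigma_D)>0$, then $h(Mq,\sigma_D)>2h(M,\sigma_D)$.
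\end{proposition}

\begin{proof}
Put $\eta=\diag(q,1)$, $\Gamma=\Gamma_0(M)$ and $\Gamma'=\eta^{-1}\Gamma\eta$, so that $\Gamma\cap\Gamma'=\Gamma_0(Mq)$. Conjugation by $\eta$ gives an isomorphism $\eta^*\colon H^1(\Gamma,\sigma_D)\to H^1(\Gamma',\sigma_D)$. Consider
\[
\iota\colon H(M,\sigma_D)^2\to H(Mq,\sigma_D),\qquad(x,y)\mapsto x|_{\Gamma\cap\Gamma'}+(\eta^*y)|_{\Gamma\cap\Gamma'} .
\]

\emph{The map $\iota$ is injective.} Let $\widetilde\Gamma\subset\PSL_2(\Z[1/q])$ consist of the matrices that are upper triangular mod $M$. We use two classical facts. First, $\widetilde\Gamma=\Gamma*_{\Gamma\cap\Gamma'}\Gamma'$ \cite[II.1.4]{Trees}. Second, every subgroup of finite index in $\SL_2(\Z[1/q])$ contains a principal congruence subgroup \cite{Mennicke,SerreCSP}.

If $\iota(x,y)=0$, the Mayer--Vietoris sequence gives a cocycle $c$ on $\widetilde\Gamma$ whose restrictions represent $x$ and $\eta^*y$. The zero set of $c$ is a subgroup of finite index. So $c$ vanishes on the principal congruence subgroup of some level $n$, with $MD\mid n$ and $q\nmid n$. This subgroup is normalized by $\eta$, so both $x$ and $y$ are inflated from $\Gamma/\Gamma(n)$. Choose $p\nmid2NQr$ with $p\equiv1\pmod n$ and $a_p$ odd. Then $T_p$ is invertible on $H(M,\sigma_D)$, and it kills $x$ and $y$ by \eqref{eq:eis}. Thus $x=y=0$.

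\emph{The map $\iota$ is not bijective.} Let $\iota^\dagger$ be its adjoint for the pairings of Lemma \ref{lem:formal} (2). Restriction is adjoint to corestriction, and scalars act trivially on $\sigma_D$, so
\[
\iota^\dagger\iota=\begin{pmatrix}q+1&T_q\\T_q&q+1\end{pmatrix}.
\]
By Lemma \ref{lem:count} (3), some $x\ne0$ has $T_qx=a_qx=(q+1)x$. Then $\iota^\dagger\iota$ kills $(x,x)$. If $\iota$ were bijective, so would be $\iota^\dagger$ and $\iota^\dagger\iota$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count} (1)]
Since $f\in\cN(N)$, we have $h(Nr,\sigma_1)>0$. By Lemma \ref{lem:count} (1) and Proposition \ref{prop:ribet}, $h(Nr,\sigma_D)>0$ implies $h(Nr,\sigma_{Dq})>0$ whenever $Dq\mid Q$. Hence $h(Nr,\sigma_Q)>0$. If $N$ is even, we also have $h(Nr,\sigma_Q)>2h(N_0r,\sigma_Q)$. This is clear when the right side is zero, and otherwise it is Proposition \ref{prop:ribet} with $q=2$. For either parity of $N$, Lemma \ref{lem:count} (2) gives $\nu(NQ)>0$.
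\end{proof}

\section{Simultaneous level raising: signs}\label{sec:signs}

\begin{lemma}\label{lem:trace}
Let $w$ be a holomorphic involution without fixed points of a connected smooth affine curve $Y/\mathbb{C}$. Then $w$ has trace zero on every $\Z_2[w]$-direct summand of $H^1(Y,\Z_2)$ of even rank.
\end{lemma}

\begin{proof}
Let $R=\Z_2[w]/(w^2-1)$. The surface $Y/w$ is homotopy equivalent to a bouquet of $s$ circles, and $Y$ to a connected double cover of this bouquet. The chain complex of the cover is a map $R^s\to R$ that sends each basis vector to $0$ or $w-1$, and at least one to $w-1$. After a change of basis, exactly one goes to $w-1$. So $H_1(Y,\Z_2)\cong R^{s-1}\oplus\Z_2$, and the same holds for its dual $H^1(Y,\Z_2)$. As $R$ is local, it is indecomposable. By the Krull--Schmidt theorem, a summand of even rank is free over $R$, and $w$ has trace zero on $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count} (2)]
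Let $r$ be auxiliary for $d$. Take any $D\mid Q^*$ with $d\mid N_0D$, and put $M=N_0rD$. The Atkin--Lehner involution $w_d$ of $Y_0(M)$ is given by an integer matrix $W_d$ of determinant $d$ that is upper triangular mod $M$. If $w_d$ had a fixed point, some point of the upper half plane would have a stabilizer of even order in the group $\Gamma_0(M)\cup\Gamma_0(M)W_d$. Lemma \ref{lem:aux} (1) rules this out. The summand $H^1(Y_0(M),\Z_2)_\fm$ has even rank by \eqref{eq:ES}, so $w_d$ has trace zero on it by Lemma \ref{lem:trace}.

Now compute the trace from \eqref{eq:ES}. Let $g\in\cN(N_0D')$ and $p\mid d$. By Atkin--Lehner theory \cite{AL}, $w_p$ acts on $S_g$ by $-b_p(g)$ if $p\mid N_0D'$. Otherwise it interchanges the lines spanned by $g(tz)$ and $g(ptz)$, for each $t$ prime to $p$. Thus $w_d$ acts on $S_g$ by the scalar $\mu(d)b_d(g)$ if $d\mid N_0D'$, and with trace zero if not. Therefore
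\[
\sum_{\substack{D'\mid D\\ d\mid N_0D'}}\tau(D/D')\sum_{g\in\cN(N_0D')}b_d(g)=0 .
\]
By induction on $D$, every inner sum vanishes. The case $D'=Q^*$ is the assertion.
\end{proof}

This completes the proof of Theorem \ref{thm:level}.

\section{Local conditions}\label{sec:local}

From now on all of Assumption \ref{ass} is in force. The Weil pairing and Tate duality give a perfect pairing $\langle\ ,\ \rangle_v$ on each $H^1(\Q_v,V)$. A subspace is \emph{self-dual} if it equals its annihilator. The Kummer image of $E(\Q_v)$ is an example.

Call a prime $q\nmid2N$ \emph{admissible} if its Frobenius has order 2 on $V$. Such a $q$ is a level raising prime. If $v$ is admissible or $v\,\|\,N$, then $G_{\Q_v}$ acts on $V$ through the quadratic extension $\Q_v(\sqrt\Delta)$, and preserves a unique line $W$. Put
\[
H^1_\tor(\Q_v,V)=\im\bigl(H^1(\Q_v,W)\to H^1(\Q_v,V)\bigr).
\]
This is also the kernel of the map to $H^1(\Q_v,V/W)$, so it is self-dual. Identify $H^1(\Q_v,W)$ with $\Q_v^\times/\Q_v^{\times2}$. The image of $H^0(\Q_v,V/W)$ in it is generated by $\Delta$, so
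\begin{equation}\label{eq:tor}
H^1_\tor(\Q_v,V)\cong\Q_v^\times/\langle\Q_v^{\times2},\Delta\rangle .
\end{equation}
The dimension is 1 for odd $v$, and 2 for $v=2$.

\begin{definition}
From here on, $Q$ denotes a product of distinct admissible primes. Let $\cL_v(Q)$ be $H^1_\tor(\Q_v,V)$ if $v\,\|\,NQ$, and the Kummer image of $E(\Q_v)$ at every other place. Let $\Sel(Q)\subset H^1(\Q,V)$ be the finite group of classes that lie in $\cL_v(Q)$ for all $v$.
\end{definition}

Let $A$ be attached to $g\in\cN(NQ)$, and identify $A[\lambda]$ with $V\otimes k$. The group $\Sel_\lambda(A/\Q)$ is cut out by the images $\cL_v(A)$ of the Kummer maps $A(\Q_v)\otimes_{\cO_F}k\hookrightarrow H^1(\Q_v,A[\lambda])$. These are the $\lambda$-primary parts of the Kummer maps of any isogeny $\varpi\in\lambda\smallsetminus\lambda^2$.

\begin{lemma}\label{lem:local}
Suppose that $b_v=1$ for every $v\,\|\,NQ$ with $\ord_v(\Delta)$ even. Then $\Sel_\lambda(A/\Q)=\Sel(Q)\otimes k$.
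\end{lemma}

\begin{proof}
We show that $\cL_v(A)=\cL_v(Q)\otimes k$ at every place.

(1) \emph{The places $v\nmid2NQ$ and $v^2\mid N$.} At a prime $v\nmid2NQ$, both sides are the unramified subspace. At $v=\infty$, complex conjugation is a transposition because $\Delta<0$, and so $H^1(\mathbb{R},V)=0$. If $v^2\mid N$, then $v$ is odd and $H^0(\Q_v,V)=0$. So $H^1(\Q_v,V)=0$, by duality and the Euler characteristic formula.

(2) \emph{The primes $v\,\|\,NQ$.} The group $A(\Q_v)$ has an $\cO_F$-submodule of finite index isomorphic to $\cO_F\otimes\Z_v$, and $A(\Q_v)[\lambda]$ is a $k$-line. So $\cL_v(A)$ has dimension 1 for odd $v$, and 2 for $v=2$. By \eqref{eq:tor}, it suffices to show that it contains $H^1_\tor(\Q_v,V)$.

Let $L=\Q_v$ if $b_v=1$, and let $L$ be the unramified quadratic extension of $\Q_v$ if $b_v=-1$. In the second case $\ord_v(\Delta)$ is odd. So in both cases $G_L$ acts nontrivially on $V$, and $\Delta$ together with the norms from $L^\times$ generates $\Q_v^\times$.

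Over $L$, the variety $A$ has split toric reduction. It thus has an $\cO_F$-equivariant uniformization $T/\Lambda$, with $T$ a split torus and $\Lambda$ a constant lattice. The stable line $T[\lambda]\subset A[\lambda]$ must be $W\otimes k$. Since $H^1(L,\Lambda)=H^1(L,T)=0$, the Kummer image of $A(L)$ is the image of $H^1(L,W)\otimes k$. Corestriction to $\Q_v$ carries Kummer classes to Kummer classes, and on $H^1(L,W)=L^\times/L^{\times2}$ it is the norm. So $\cL_v(A)$ contains the classes of all norms, and these fill \eqref{eq:tor}.

(3) \emph{The prime $v=2$, for odd $N$.} Let $\cE$ and $\cA$ be the abelian schemes over $\Z_2$ extending $E$ and $A$. Put $\cG_1=\cE[2]\otimes k$ and $\cG_2=\cA[\lambda]$. An abelian scheme over $\Z_2$ has trivial $H^1$, by Lang's theorem. So the two subspaces to be compared are the images of $H^1_{\mathrm{fppf}}(\Z_2,\cG_i)$, and it suffices to extend the identification of generic fibers to an isomorphism $\cG_1\cong\cG_2$.

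Let $\cH\subset\cG_1\times\cG_2$ be the closure of its graph. A filtration of the generic fiber induces filtrations of $\cH$ and the $\cG_i$ by closure. We choose one for which the projections $\cH\to\cG_i$ are isomorphisms on graded pieces; they are then isomorphisms.

If $E$ is supersingular at 2, take a filtration whose graded pieces are copies of $V$. Inertia acts irreducibly on $V$. By \cite[Proposition 3.3.2]{Raynaud}, such a module has at most one finite flat model over $\Z_2$ unless it has an \'etale one. As $V$ is ramified, its model is unique, and we are done.

If $E$ is ordinary at 2, then $V$ has a unique $G_{\Q_2}$-stable line $W$, by hypothesis (4). Take the filtration $W\otimes k\subset V\otimes k$. All composition factors of $\cA[\lambda^n]$ have order 2, and so are $\mu_2$ or $\Z/2$ \cite{OT}. The connected part of $\cA[\lambda^\infty]$ is therefore multiplicative. Its height equals its dimension $[F_\lambda:\Q_2]$, which is half the height of $\cA[\lambda^\infty]$. Hence the identity component $\cG_2^0$, like $\cG_1^0$, is multiplicative with generic fiber a stable $k$-line, necessarily $W\otimes k$. The first graded piece of $\cH$ lies in $\cG_1^0\times\cG_2^0$, so it too is multiplicative, and by Cartier duality it maps isomorphically to $\cG_i^0$. The second maps to the \'etale scheme $\cG_i/\cG_i^0$ by a finite birational morphism, which is an isomorphism because the target is normal.
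\end{proof}

\section{Rank lowering}\label{sec:lower}

For admissible $q$, the space $H^1(\Q_q,V)$ has dimension $2\dim H^0(\Q_q,V)=2$. It contains the self-dual lines $H^1_\ur$ and $H^1_\tor$. They are distinct, since by \eqref{eq:tor} the second is spanned by the class of $q$, which is ramified. So there are coordinates $x_q,y_q$ on $H^1(\Q_q,V)$ with
\begin{equation}\label{eq:xy}
\begin{gathered}
H^1_\ur=\{y_q=0\},\qquad H^1_\tor=\{x_q=0\},\\
\langle c,c'\rangle_q=x_q(c)y_q(c')+y_q(c)x_q(c').
\end{gathered}
\end{equation}
We apply $x_q$ and $y_q$ to global classes by restriction. For an unramified class, $x_q$ is its value at Frobenius in $V/W=\F_2$. Passing from $\Sel(Q)$ to $\Sel(Qq)$ replaces the condition $y_q=0$ by $x_q=0$.

\begin{lemma}\label{lem:cheb}
Let $C\subset H^1(\Q,V)$ be a finite subspace and let $\phi\colon C\to\F_2$ be linear. Infinitely many admissible primes $q$ have $x_q|_C=\phi$.
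\end{lemma}

\begin{proof}
Choose cocycles $c_1,\dots,c_s$ representing a basis of $C$. We have $H^1(S_3,V)=0$, because $V^{A_3}=0$. So the $c_i$ restrict to linearly independent equivariant homomorphisms $G_{\Q(V)}\to V$. As $V$ is absolutely irreducible, they jointly map onto $V^s$. Hence $(c_1,\dots,c_s;\rhobar)\colon G_\Q\to V^s\rtimes S_3$ is surjective. Choose a transposition $t$ and elements $v_i\in V$ with image $\phi(c_i)$ in $V/(t-1)V=\F_2$. By Chebotarev, infinitely many primes are unramified for this homomorphism with Frobenius $(v_1,\dots,v_s;t)$.
\end{proof}

For admissible $q\nmid Q$, let $\Sel^q(Q)$ be defined like $\Sel(Q)$, but with no condition at $q$. It contains both $\Sel(Q)$ and $\Sel(Qq)$.

\begin{lemma}\label{lem:line}
The image of $\Sel^q(Q)$ in $H^1(\Q_q,V)$ is a line.
\end{lemma}

\begin{proof}
By the Greenberg--Wiles formula \cite[\S2.3]{DDT}, the order of the Selmer group with local conditions $\cL_v$, divided by that of the dual Selmer group, is $\prod_v\#\cL_v/\#H^0(\Q_v,V)$. For the self-dual conditions $\cL_v(Q)$ this ratio is 1. Dropping the condition at $q$ makes it 2. The dual Selmer group is then the kernel of $\Sel^q(Q)\to H^1(\Q_q,V)$.
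\end{proof}

\begin{proposition}\label{prop:lower}
If $\Sel(Q)\ne0$, then $\dim\Sel(Qq)=\dim\Sel(Q)-1$ for some admissible $q\nmid Q$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cheb}, choose $q\nmid Q$ with $x_q\ne0$ on $\Sel(Q)$. The line of Lemma \ref{lem:line} is then $H^1_\ur$. So $\Sel^q(Q)=\Sel(Q)$, and $\Sel(Qq)$ is the kernel of $x_q$ on this space.
\end{proof}

\section{Rank raising}\label{sec:raise}

\begin{proposition}\label{prop:raise}
For every $Q$ there is a product $Q'$ of one or two distinct admissible primes not dividing $Q$ such that $\dim\Sel(QQ')=\dim\Sel(Q)+1$.
\end{proposition}

\begin{proof}
Write $S=\Sel(Q)$. Let $q\nmid Q$ be any admissible prime with $x_q|_S=0$. Then $S$ is the kernel of restriction to $\Q_q$ on $\Sel^q(Q)$, so Lemma \ref{lem:line} gives
\[
\Sel^q(Q)=S\oplus\langle c_q\rangle .
\]
Here $y_q(c_q)=1$, since $c_q\notin S$. If $x_q(c_q)=0$, then $\Sel(Qq)=\Sel^q(Q)$ and we take $Q'=q$. So assume that $x_q(c_q)=1$, and hence $\Sel(Qq)=S$, for every such $q$.

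Use Lemma \ref{lem:cheb} to pick one such prime $q$. Use it again, with $C=\Sel^q(Q)$, to pick an admissible $q'\nmid Qq$ with $x_{q'}|_S=0$ and $x_{q'}(c_q)=1$. Global reciprocity says that $\sum_v\langle c_q,c_{q'}\rangle_v=0$. The terms with $v\ne q,q'$ vanish because $\cL_v(Q)$ is self-dual. Since $y_q(c_{q'})=y_{q'}(c_q)=0$, formula \eqref{eq:xy} turns the other two terms into
\[
x_q(c_{q'})+x_{q'}(c_q)=0 .
\]
Thus $x_q$ and $x_{q'}$ both take the value 1 on both $c_q$ and $c_{q'}$. The class $c=c_q+c_{q'}$ therefore lies in $\Sel(Qqq')$. So does $S$, and $c\notin S$ because $y_q(c)=1$. On the other hand, the kernel of $y_{q'}$ on $\Sel(Qqq')$ lies in $\Sel(Qq)=S$. Hence $\Sel(Qqq')=S\oplus\langle c\rangle$, and we take $Q'=qq'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:selmer}]
Start from $Q=1$. Repeated use of Proposition \ref{prop:lower} or \ref{prop:raise} gives a $Q$ with $\dim\Sel(Q)=n$. Raising and then lowering the rank replaces $Q$ by a proper multiple with the same property, so there are infinitely many such $Q$.

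For each of them, let $P$ be the set of primes $v\,\|\,NQ$ with $\ord_v(\Delta)$ even. Since $-\Delta$ is positive and not a square, some prime divides $\Delta$ to an odd power, and $P$ omits it. Theorem \ref{thm:level} gives $g\in\cN(NQ)$ with $b_v=1$ for all $v\in P$. By Lemma \ref{lem:local}, the corresponding $A$ has $\dim_k\Sel_\lambda(A/\Q)=n$. Different values of $Q$ give different sets of bad primes, hence non-isogenous varieties.

Finally, $A(\Q)\otimes_{\cO_F}k$ embeds in $\Sel_\lambda(A/\Q)$. So for $n=0$ the finitely generated $\cO_F$-module $A(\Q)$ is finite.
\end{proof}

\end{document}
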